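\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}

\title{Inert drift system in a viscous fluid: A short proof of exponential
ergodicity, with sharp tail exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee and Brown proved that the gap and the velocity of an inert particle,
pushed by a Brownian particle against gravity and viscous drag, converge to
equilibrium exponentially fast in total variation. We give a short proof that
uses no excursion decomposition or hitting time estimate. A sum of two
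exponentials is a Lyapunov function. The velocity is a discounted running
maximum of a one-dimensional process, and one Girsanov transformation then
gives a minorization on every bounded set. Their other main theorems follow by
brief arguments, which also identify the exact exponents of the stationary
tails and the exact constants in the path fluctuations.
\end{abstract}

\tableofcontents

\section{Introduction and summary of results}

Consider a massive (inert) particle at height $S_t$, with velocity $V_t$, and a
Brownian particle at height $X_t\le S_t$ that is reflected off it. Collisions
accelerate the inert particle in proportion to their local time $L_t$. Gravity
$g>0$ and viscosity $\gamma>0$ act against them:
\[
dX_t=dB_t-dL_t,\qquad dV_t=-(\gamma V_t+g)\,dt+dL_t,\qquad dS_t=V_t\,dt .
\]
Here $B$ is a standard Brownian motion. In terms of the gap $H=S-X$,
\begin{equation}\label{eqn:system}
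\begin{cases}
dH_t=V_t\,dt-dB_t+dL_t,\\
dV_t=-(\gamma V_t+g)\,dt+dL_t,
\end{cases}
\end{equation}
where $H\ge0$, and $L$ is continuous, non-decreasing, starts at $0$ and
increases only when $H=0$. The state space is
$\mathcal S=[0,\infty)\times(-g/\gamma,\infty)$.

Knight \cite{knight} introduced the model with $g=\gamma=0$. For $g>0$ and
$\gamma=0$, Banerjee, Burdzy and Duarte \cite{grav} found a product form
stationary law and proved convergence to it. Banerjee and Brown \cite{BB}
treated $g,\gamma>0$, proving exponential ergodicity and bounds on the
stationary tails. The difficulty is that $V$ moves deterministically while
$H>0$, so the generator is not hypoelliptic and the transition laws need not
have densities. The proof in \cite{BB} first controls the return time to one
boundary point through several families of excursions. It then shows that this
time is spread out, deduces a minorization from general Markov process theory,
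and builds a Lyapunov function from exponential moments of hitting times.
Banerjee, Budhiraja and Estevez \cite{atlas} later proved exponential
ergodicity for $N$ Brownian particles without viscosity, again through
excursions and hitting times. For the related join-the-shortest-queue (JSQ)
diffusion, Braverman \cite{braverman} constructed a Lyapunov function from the
fluid model. Pang and You \cite{PY} treated a JSQ equation with stable noise
using an explicit Lyapunov function.

In this article we verify the two hypotheses of Harris' theorem directly. For
the drift condition we add two exponentials whose local time terms cancel. For
the minorization we use that $V+g/\gamma$ is a discounted running maximum, so
that it forgets its past whenever a new maximum is reached. On a single event
for the driving path, all bounded initial conditions then lead to the same
state at time $2$. We need no density, and no separate argument for
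irreducibility, aperiodicity or recurrence. The renewal structure on which
\cite{BB} rests is obtained at the end, as a consequence.

Several ingredients have precedents. The combinations $H-V$ and $H+V/\gamma$
appear in the estimates of \cite{BB}, and the observation that $V$ crosses
levels upward only when $H=0$ is the basis of the renewal structure in
\cite{grav,BB}. For the JSQ equation, \cite{PY} removes the linear decay by an
exponential factor and represents the stationary law through running suprema.
The Lyapunov function of \cite{PY} is, like ours, an exponential in one
coordinate times a function of the other that is fitted to the boundary
condition. Girsanov's theorem is used for a minorization in \cite{atlas}, where
it is followed by a lower bound on a density. Removing an initial condition by
a linear shift of the path is a standard coupling device; see for instance
\cite{odasso}. No result of these papers is used below.

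Subsections \ref{mr1} and \ref{mr2} state the results. Section \ref{exun}
constructs the process and Section \ref{geoerg} proves exponential ergodicity.
These two sections contain the whole proof of the main theorem. Section
\ref{tails} treats the stationary tails, and Section \ref{paths} the path
fluctuations and the renewal structure.

\subsection{Notation}
Throughout,
\[
m=g/\gamma,\qquad \kappa=1+\gamma,\qquad U_t=V_t+m,\qquad Y_t=U_t-H_t,\qquad
Z_t=(H_t,U_t).
\]
We identify $(h,\nu)\in\mathcal S$ with $z=(h,u)=(h,\nu+m)$, and put $y=u-h$.
We write $\prob_z$ for the law of the process started at $z$ and $P^t$ for its
transition kernel at time $t$. For a path $f$ and a signed measure $\mu$, set
$\|f\|_t=\max_{s\le t}|f_s|$ and $\|\mu\|_{TV}=\sup_{|\varphi|\le1}|\mu(\varphi)|$.
Constants may depend on $\gamma$ and $g$, and $C$ may change from line to line.

\subsection{System properties}
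In the new variables \eqref{eqn:system} reads
\begin{equation}\label{eqn:HU}
dH_t=(U_t-m)\,dt-dB_t+dL_t,\qquad dU_t=-\gamma U_t\,dt+dL_t .
\end{equation}
Thus $e^{\gamma t}U_t$ is non-decreasing, and is constant on intervals where
$H>0$. In particular $U$ stays positive. Subtracting the two equations removes
the local time:
\begin{equation}\label{eqn:Y}
Y_t=y+B_t+\int_0^t(m-\kappa U_s)\,ds .
\end{equation}

\subsection{Main results: Exponential ergodicity}\label{mr1}
The main theorem is \cite[Theorem 1.6]{BB}, together with the existence and
uniqueness of the stationary law, and with an explicit function $G$.

\begin{theorem}\label{thm:ergodic}
The process $(H,V)$ has a unique stationary distribution $\pi$. Let
$0<\alpha<2g/\gamma^2$ and
$G(h,\nu)=\exp\{\alpha(\gamma h+\nu+g/\gamma)\}\ge1$. Then $\pi(G)<\infty$, and
there are constants $D<\infty$ and $\lambda\in(0,1)$ such that
\[
\|P^t((h,\nu),\cdot\,)-\pi\|_{TV}\le G(h,\nu)\,D\lambda^t
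\qquad\text{for all }(h,\nu)\in\mathcal S,\ t\ge0 .
\]
\end{theorem}

\subsection{Main results: Tail estimates, path fluctuations and renewal
structure}\label{mr2}

\begin{theorem}\label{thm:tails}
We have
\[
\lim_{x\to\infty}\frac{\log\pi(V>x)}{x^2}=-(1+\gamma),\qquad
\lim_{x\to\infty}\frac{\log\pi(H>x)}{x}=-\frac{2g}{\gamma}.
\]
\end{theorem}

This implies the bounds of \cite[Theorem 1.3]{BB}, whose exponents are
$(1+\gamma)/8$ and $4(1+\gamma)$ for the velocity, and $g/(32\gamma)$ and
$4g/\gamma$ for the gap. The next result contains
\cite[Theorems 1.4 and 1.5]{BB}, where the two upper limits are located within
intervals.

\begin{theorem}\label{thm:fluct}
For every initial condition, almost surely,
\[
\limsup_{t\to\infty}\frac{V_t}{\sqrt{\log t}}=\frac1{\sqrt{1+\gamma}},\qquad
\limsup_{t\to\infty}\frac{H_t}{\log t}=\frac{\gamma}{2g},\qquad
\lim_{t\to\infty}\frac{S_t}t=\lim_{t\to\infty}\frac{X_t}t=-\frac g{1+\gamma}.
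\]
\end{theorem}

Finally, put $\nu_*=-g/(1+\gamma)$ and fix any levels $-g/\gamma<a<\nu_*<b$.
Let $\zeta$ be the first time at which $(H,V)=(0,\nu_*)$ after $V$ has hit
$\{a,b\}$. Write $\prob_*$ and $\expec_*$ when $(H_0,V_0)=(0,\nu_*)$.

\begin{theorem}\label{thm:renewal}
There is $c>0$ such that $\prob_*(\zeta>t^2)\le e^{-ct}$ for all large $t$.
For every Borel set $A\subset\mathcal S$,
\[
\pi(A)=\frac1{\expec_*\zeta}\,\expec_*\int_0^\zeta\mathbf 1_A(H_t,V_t)\,dt .
\]
\end{theorem}

Together with the convergence of time averages, which is immediate from Theorem
\ref{thm:ergodic}, this gives \cite[Theorems 1.1 and 1.2]{BB}.

\section{Existence and uniqueness of the process}\label{exun}

For $u\ge0$ and a continuous path $Y$ with $Y_0\le u$, define the discounted
running maximum
\[
\Gamma_t(u,Y)=e^{-\gamma t}\max\Big\{u,\ \max_{s\le t}e^{\gamma s}Y_s\Big\}.
\]

\begin{lemma}\label{lemma:max}
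Let $h,u\ge0$ and let $B$ be any continuous path with $B_0=0$. A continuous
pair $(H,U)$ starting at $z=(h,u)$ solves \eqref{eqn:HU} if and only if
$Y=U-H$ satisfies \eqref{eqn:Y} and $U=\Gamma(u,Y)$. There is exactly one
solution. The solutions with data $(z,B)$ and $(z',B')$ satisfy
\begin{equation}\label{eqn:lip}
\|Z-Z'\|_T\le C_T\big(|z-z'|+\|B-B'\|_T\big),\qquad T>0 .
\end{equation}
\end{lemma}

\begin{proof}
The system \eqref{eqn:HU} is equivalent to \eqref{eqn:Y} together with
$e^{\gamma t}U_t=u+\tilde L_t$, where $\tilde L_t=\int_0^te^{\gamma s}dL_s$.
The latter equation says that
\[
e^{\gamma t}H_t=(u-e^{\gamma t}Y_t)+\tilde L_t .
\]
The conditions on $L$ hold if and only if they hold for $\tilde L$. By
Skorohod's lemma \cite[Lemma 3.6.14]{KS}, these conditions and $H\ge0$ hold
exactly when $\tilde L_t=\max_{s\le t}(e^{\gamma s}Y_s-u)^+$, that is, when
$U=\Gamma(u,Y)$. Since
\[
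|\Gamma_t(u,Y)-\Gamma_t(u',Y')|\le|u-u'|+\|Y-Y'\|_t ,
\]
Picard iteration solves \eqref{eqn:Y} with $U=\Gamma(u,Y)$, and Gronwall's
lemma gives uniqueness and \eqref{eqn:lip}.
\end{proof}

So $Z$ is a continuous, non-anticipating function of $(z,B)$. By uniqueness,
$Z_{\tau+\cdot}$ is the solution with data $(Z_\tau,B_{\tau+\cdot}-B_\tau)$.
When $B$ is a Brownian motion, $Z$ is therefore a strong Markov process.

\section{Exponential ergodicity}\label{geoerg}

We use Harris' theorem in the following form \cite[Theorem 1.2]{HM}.

\begin{theorem}\label{thm:harris}
Let $Q$ be a Markov kernel and $F$ a finite non-negative measurable function
with $QF\le\rho F+K'$, where $0<\rho<1$. Suppose there are $N>2K'/(1-\rho)$,
$\epsilon>0$ and a probability measure $\mu$ such that
$Q(z,\cdot\,)\ge\epsilon\mu$ whenever $F(z)\le N$. Then $Q$ has a unique
invariant probability measure $\pi$, and there are $C<\infty$ and $r\in(0,1)$
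with $\|Q^n(z,\cdot\,)-\pi\|_{TV}\le C(1+F(z))\,r^n$ for all $z$ and $n$.
\end{theorem}

\subsection{Drift condition}
Fix $\alpha$ as in Theorem \ref{thm:ergodic}, so that $0<\alpha\gamma<2m$, and
set
\[
F(h,u)=e^{\alpha u}\big(e^{\alpha\gamma h}+e^{-\alpha(2+\gamma)h}\big),\qquad
\eta=\alpha\gamma\Big(m-\frac{\alpha\gamma}2\Big)>0 .
\]
The first summand of $F$ is $G$, and $G\le F\le2G$.

\begin{lemma}\label{lemma:drift}
There is $K<\infty$ such that $P^tF\le e^{-\eta t}F+K/\eta$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $\A=\frac12\partial_h^2+(u-m)\partial_h-\gamma u\,\partial_u$. For smooth
$f$, It\^o's formula gives
\[
df(Z_t)=\A f(Z_t)\,dt+(\partial_h+\partial_u)f(0,U_t)\,dL_t
-\partial_hf(Z_t)\,dB_t .
\]
If $f=e^{\alpha u+\beta h}$, then
\[
\A f=\big(\tfrac12\beta^2-m\beta+(\beta-\alpha\gamma)u\big)f,\qquad
(\partial_h+\partial_u)f(0,u)=(\alpha+\beta)e^{\alpha u}.
\]
The two summands of $F$ have $\alpha+\beta=\alpha\kappa$ and
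$\alpha+\beta=-\alpha\kappa$, so their local time terms cancel. The first
summand satisfies $\A f=-\eta f$. Hence, with $\beta=-\alpha(2+\gamma)$ and
$c=\eta+\frac12\beta^2-m\beta>0$,
\[
\A F+\eta F=(c-2\alpha\kappa u)\,e^{\alpha u+\beta h}\le c\,e^{c/(2\kappa)}=:K ,
\]
because $\beta h\le0$ and the middle expression is negative for
$\alpha u>c/(2\kappa)$. Apply It\^o's formula to $e^{\eta t}F(Z_t)$, stop when
$|Z|$ exceeds $n$, and let $n\to\infty$. Fatou's lemma gives
$e^{\eta t}P^tF\le F+Ke^{\eta t}/\eta$.
\end{proof}

\subsection{Minorization condition}

\begin{lemma}\label{lemma:minor}
For every $R>0$ there are $\epsilon>0$ and a probability measure $\mu$ such
that $P^2(z,\cdot\,)\ge\epsilon\mu$ for all $z\in[0,R]\times(0,R]$.
\end{lemma}

\begin{proof}
Let $w$ be the coordinate process on $C[0,2]$ under Wiener measure $\Q$. Given
$z=(h,u)\in[0,R]\times(0,R]$, we have $|y|\le R$. Define
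\[
Y_t=w_t+y(1-t)^+,\qquad U=\Gamma(u,Y),\qquad
\theta_t=m-\kappa U_t+y\mathbf 1_{\{t<1\}} .
\]
The process $\theta$ is a progressively measurable functional of $w$ with
$|\theta_t|\le C(1+\|w\|_t)$. Under this linear growth condition, Girsanov's
theorem \cite[Theorem 3.5.1 and Corollary 3.5.16]{KS} states that
\[
M=\exp\Big(\int_0^2\theta_t\,dw_t-\frac12\int_0^2\theta_t^2\,dt\Big)
\]
has mean one, and that $B_t=w_t-\int_0^t\theta_s\,ds$ is a Brownian motion
under $M\,d\Q$. With this $B$, the pair $(Y,U)$ satisfies \eqref{eqn:Y}. So by
Lemma \ref{lemma:max},
\begin{equation}\label{eqn:girsanov}
P^2(z,A)=\expec_\Q\big[M\,\mathbf 1_A(U_2-Y_2,U_2)\big].
\end{equation}
Consider the event
\[
\E=\big\{|w_t-(R+2)(t-1)^+|\le1\text{ for all }t\le2\big\}.
\]
It does not depend on $z$, and $\Q(\E)>0$.

On $\E$ the endpoint does not depend on $z$ either. Indeed, $u\le R$ and
$Y_s\le R+1$ for $s\le1$, while $Y_2=w_2\ge R+1$. So in the maximum defining
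$U_2$, the term $s=2$ dominates $u$ and all the terms with $s\le1$. As $Y=w$ on
$[1,2]$,
\[
Y_2=w_2,\qquad U_2=\max_{1\le s\le2}e^{-\gamma(2-s)}w_s\qquad\text{on }\E .
\]
Let $\mu$ be the law of this common endpoint $(U_2-Y_2,U_2)$ under
$\Q(\,\cdot\mid\E)$.

It remains to bound $M$ below on $\E$. There $|w|\le R+3$ and $0<U\le R+3$.
Since $e^{\gamma t}U_t$ is non-decreasing, the total variation of $U$ on
$[0,2]$ is also bounded in terms of $R$. Integration by parts gives
\[
\int_0^2\theta_t\,dw_t=mw_2+yw_1-\kappa U_2w_2+\kappa\int_0^2w_t\,dU_t .
\]
Thus $M\ge e^{-C_R}$ almost surely on $\E$, with $C_R$ independent of $z$.
Restricting \eqref{eqn:girsanov} to $\E$ proves the lemma with
$\epsilon=e^{-C_R}\Q(\E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
The sublevel sets of $F$ are bounded, because $F\ge G$. By Lemmas
\ref{lemma:drift} and \ref{lemma:minor}, Theorem \ref{thm:harris} applies to
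$Q=P^2$. Let $\pi$ be its unique invariant law. For each $t$, the law $\pi P^t$
is also $P^2$-invariant, so $\pi P^t=\pi$. Thus $\pi$ is the unique stationary
distribution. Markov kernels contract total variation, so with
$n=\lfloor t/2\rfloor$,
\[
\|P^t(z,\cdot\,)-\pi\|_{TV}\le\|P^{2n}(z,\cdot\,)-\pi\|_{TV}
\le C(1+F(z))\,r^n\le3C\,G(z)\,r^{t/2-1}.
\]
Finally, Lemma \ref{lemma:drift} gives
$\pi(F\wedge k)=\lim_{t\to\infty}P^t(F\wedge k)(z)\le K/\eta$ for every $k$.
Hence $\pi(G)\le K/\eta$.
\end{proof}

\section{Tail bounds for $\pi$}\label{tails}

This section proves Theorem \ref{thm:tails}. Since $V=U-m$, it suffices to
work with $U$ and $H$.

\subsection{Velocity bounds}

We use the Borell--TIS inequality \cite[Theorem 2.1.1]{AT}: if $\mathcal M$ is
the maximum of a continuous centered Gaussian process on a compact interval,
with variances at most $\sigma^2$, then
$\prob(\mathcal M>\expec\mathcal M+x)\le e^{-x^2/(2\sigma^2)}$ for $x>0$.

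\begin{lemma}\label{lemma:vel}
As $x\to\infty$, $x^{-2}\log\pi(U>x)\to-\kappa$.
\end{lemma}

\begin{proof}
For the upper bound, fix $z$ and let $\xi_t=\int_0^te^{-\kappa(t-s)}dB_s$. This
Ornstein--Uhlenbeck process has variance at most $1/(2\kappa)$. By
\eqref{eqn:Y}, $dY=(m-\kappa H-\kappa Y)\,dt+dB$, and $H\ge0$ gives
$Y_t\le u+m+\xi_t$. Lemma \ref{lemma:max} then yields
\[
U_t\le u+m+\mathcal M_t,\qquad
\mathcal M_t=\max_{s\le t}e^{-\gamma(t-s)}\xi_s .
\]
From $\xi_s=e^{-\kappa(s-r)}\xi_r+\int_r^se^{-\kappa(s-v)}dB_v$ we see that
$\expec\max_{[r,r+1]}|\xi|\le C$ for all $r\ge0$. Therefore
$\expec\mathcal M_t\le C\sum_{k\ge0}e^{-\gamma k}$ for all $t$. By the
Borell--TIS inequality, $\prob_z(U_t>x+C)\le e^{-\kappa x^2}$ with $C$
independent of $t$ and $x$. Letting $t\to\infty$ gives
$\pi(U>x+C)\le e^{-\kappa x^2}$.

For the lower bound, fix $T>0$, and fix $R$ with $\pi(|Z|\le R)>0$. Put
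\[
\bar Y_t=x\,\frac{\sinh\kappa t}{\sinh\kappa T},\qquad
\phi_t=\bar Y_t+\kappa\int_0^t\bar Y_s\,ds=x\,\frac{e^{\kappa t}-1}{\sinh\kappa T}.
\]
Since $\bar Y$ is increasing, $\Gamma(0,\bar Y)=\bar Y$. So $(0,\bar Y)$ is the
solution of \eqref{eqn:HU} from $(0,0)$ driven by the path $\phi_t-mt$. By
\eqref{eqn:lip}, if $|Z_0|\le R$ and $\|B-\phi\|_T\le1$, then $U_T>x-C$ with
$C$ independent of $x$. The Cameron--Martin formula and the symmetry of $B$
give
\[
\prob(\|B-\phi\|_T\le1)\ge\prob(\|B\|_T\le1)\,
e^{-\frac12\int_0^T\dot\phi_t^2\,dt},\qquad
\frac12\int_0^T\dot\phi_t^2\,dt=\frac{\kappa x^2}{1-e^{-2\kappa T}} .
\]
Taking $Z_0$ with law $\pi$, we obtain
$\liminf_{x\to\infty}x^{-2}\log\pi(U>x)\ge-\kappa/(1-e^{-2\kappa T})$. Now let
$T\to\infty$.
\end{proof}

\subsection{Gap bounds}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
Lemma \ref{lemma:vel} gives the first limit. Since $\pi(G)<\infty$, Markov's
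inequality gives $\pi(H>x)\le C_\alpha e^{-\alpha\gamma x}$ whenever
$0<\alpha\gamma<2m$. This is the upper bound for the gap.

For the lower bound, let $W=H+U/\gamma\ge0$. By \eqref{eqn:HU},
$dW=-m\,dt-dB+(1+1/\gamma)\,dL$. Hence
\[
W_t\ge\max_{s\le t}\big(B_s-B_t-m(t-s)\big)\overset{d}{=}\max_{s\le t}(B_s-ms).
\]
As $t\to\infty$, the last maximum increases to an exponential variable of rate
$2m$ \cite[Section 3.5]{KS}. Thus $\pi(W>x)\ge e^{-2mx}$, and for every
$\epsilon>0$,
\[
\pi(H>x)\ge e^{-2m(1+\epsilon)x}-\pi(U>\epsilon\gamma x).
\]
The last term is negligible as $x\to\infty$, by Lemma \ref{lemma:vel}. Let
$\epsilon\downarrow0$.
\end{proof}

\section{Path fluctuations and renewal structure}\label{paths}

The two remaining theorems follow because widely spaced samples of the process
are nearly independent.

\begin{lemma}\label{lemma:sample}
For each $z$ there is $C_z<\infty$ such that, under $\prob_z$, for all
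$\delta>0$ and $n\ge1$,
\[
\big\|\mathrm{Law}(Z_\delta,Z_{2\delta},\dots,Z_{n\delta})-\pi^{\otimes n}
\big\|_{TV}\le C_z\,n\lambda^\delta .
\]
\end{lemma}

\begin{proof}
Replace the coordinates by independent samples from $\pi$ one at a time,
starting with the last. By the Markov property and Theorem \ref{thm:ergodic},
replacing the $k$-th coordinate changes the law by at most
$D\lambda^\delta P^{(k-1)\delta}G(z)$. By Lemma \ref{lemma:drift},
$\sup_tP^tG(z)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
Let $\Xi$ be either $\kappa U^2$ or $2mH$. By Section \ref{tails},
$\pi(\Xi>x)=e^{-(1+o(1))x}$. We must show that $\limsup_t\Xi_t/\log t=1$. Fix
$\epsilon\in(0,1)$. For large $n$, Lemma \ref{lemma:sample} with
$\delta=n^\epsilon$ gives
\[
\prob_z\Big(\max_{1\le k\le n}\Xi_{kn^\epsilon}\le(1-\epsilon)\log n\Big)
\le(1-n^{-1+\epsilon/2})^n+C_z\,n\lambda^{n^\epsilon}.
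\]
This is summable in $n$. By the Borel--Cantelli lemma,
$\limsup_t\Xi_t/\log t\ge(1-\epsilon)/(1+\epsilon)$ almost surely. Letting
$\epsilon\downarrow0$ gives the lower bound.

For fixed $\delta>0$ and large $n$, Theorem \ref{thm:ergodic} gives
\[
\prob_z\big(\Xi_{n\delta}>(1+\epsilon)\log n\big)
\le n^{-1-\epsilon/2}+G(z)D\lambda^{n\delta}.
\]
This is also summable, so $\limsup_n\Xi_{n\delta}/\log n\le1$ almost surely.
For $t\in[(n-1)\delta,n\delta]$ we have $U_t\le e^{\gamma\delta}U_{n\delta}$,
and letting $\delta\downarrow0$ along a sequence settles the velocity. For
$t\in[n,n+1]$, the identity $H=U-Y$ and \eqref{eqn:Y} give
\[
H_t\le H_n+(1+\kappa)\max_{[n,n+1]}U+\max_{s\in[n,n+1]}|B_s-B_n|
=H_n+O(\sqrt{\log n})
\]
almost surely, which settles the gap.

Finally, \eqref{eqn:Y} can be written as $Y_t=y+B_t-gt-\kappa(S_t-S_0)$. Since
$Y_t$, $H_t$ and $B_t$ are all $o(t)$ almost surely, both $S_t/t$ and
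$X_t/t=(S_t-H_t)/t$ tend to $-g/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:renewal}]
We first check that $p=\pi(V<a)\,\pi(V>b)$ is positive. The second factor is
positive by Theorem \ref{thm:tails}, which also provides $R$ with
$\pi(H>1,\,U<R)>0$. Choose $T$ with $Re^{-\gamma T}<a+m$. With positive
probability, $B_t+mt<1$ for all $t\le T$. If moreover $H_0>1$ and $U_0<R$, then
$H_t\ge H_0-mt-B_t>0$ on $[0,T]$, so $U_T=U_0e^{-\gamma T}<a+m$. By
stationarity, $\pi(V<a)>0$.

Now start from $(0,\nu_*)$, and suppose that $V_s<a$ and $V_t>b$ for some
$s<t$. Then $V$ hits $a$ before time $s$. At the first time after $s$ at which
$V=\nu_*$ we must have $H=0$, since $V$ is strictly decreasing near any time at
which $H>0$. Hence $\zeta\le t$. Apply Lemma \ref{lemma:sample} to $2n$ samples
with spacing $n$, grouped into $n$ consecutive pairs. This gives
\[
\prob_*(\zeta>2n^2)\le(1-p)^n+Cn\lambda^n ,
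\]
which proves the first claim. In particular $0<\expec_*\zeta<\infty$.

By the strong Markov property, iterating $\zeta$ cuts the path into i.i.d.\
cycles. The strong law of large numbers for these cycles gives, almost surely,
\[
\frac1t\int_0^t\mathbf 1_A(H_s,V_s)\,ds\longrightarrow
\frac1{\expec_*\zeta}\,\expec_*\int_0^\zeta\mathbf 1_A(H_s,V_s)\,ds .
\]
The left side is bounded, and its expectation tends to $\pi(A)$ by Theorem
\ref{thm:ergodic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{knight} F.~B. Knight.
On the path of an inert object impinged on one side by a Brownian particle.
\emph{Probab. Theory Related Fields} 121 (2001), 577--598.

\bibitem{grav} S.~Banerjee, K.~Burdzy and M.~Duarte.
Gravitation versus Brownian motion.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019). arXiv:1510.02328.

\bibitem{BB} S.~Banerjee and B.~Brown.
Inert drift system in a viscous fluid: Steady state asymptotics and exponential
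ergodicity. \emph{Trans. Amer. Math. Soc.} 373 (2020), 6369--6409. Theorem
numbers refer to arXiv:1905.11868.

\bibitem{atlas} S.~Banerjee, A.~Budhiraja and B.~Estevez.
The inert drift Atlas model. arXiv:2202.05893.

\bibitem{braverman} A.~Braverman.
Steady-state analysis of the join-the-shortest-queue model in the Halfin--Whitt
regime. \emph{Math. Oper. Res.} 45 (2020). arXiv:1801.05121.

\bibitem{PY} G.~Pang and W.~You.
Exponential ergodicity and invariant distribution of a degenerate reflected SDE
with stable noise. arXiv:2610.39471.

\bibitem{odasso} C.~Odasso.
Ergodicity for the stochastic complex Ginzburg--Landau equations.
arXiv:math/0405519.

\bibitem{KS} I.~Karatzas and S.~E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}, second edition. Springer, 1991.

\bibitem{HM} M.~Hairer and J.~C. Mattingly.
Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar
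on Stochastic Analysis, Random Fields and Applications VI}, Progr. Probab. 63,
Birkh\"auser, 2011, 109--117.

\bibitem{AT} R.~J. Adler and J.~E. Taylor.
\emph{Random Fields and Geometry}. Springer, 2007.

\end{thebibliography}

\end{document}
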